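\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Next-to-shortest paths to all destinations for the cost of one shortest path computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A next-to-shortest $st$-path has minimum length among the simple $st$-paths that are not shortest. In an undirected graph, one such path can be found in linear time once the distances from both $s$ and $t$ are known. We show that linear time suffices for all destinations together, and that only the distances from $s$ are needed. The algorithm is deterministic and allows arbitrary nonnegative edge lengths. It computes the next-to-shortest length from $s$ to every vertex, and afterwards reports the path to any vertex in time proportional to its number of edges. The single source all destinations problem therefore takes $O(|V|\log|V|+|E|)$ time in general, and linear time for unweighted graphs, planar graphs and integer lengths. This answers a question of Wu.
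\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges and nonnegative edge lengths $w$. All paths in this paper are simple. For vertices $s$ and $t$, a \emph{next-to-shortest} $st$-path is one of minimum length among the $st$-paths that are strictly longer than the distance from $s$ to $t$. In the \emph{single source all destinations} problem we are given $G$ and $s$, and we ask for such a path for every $t$ that has one. These paths may have $\Theta(n^2)$ edges in total. So, as for ordinary shortest paths, the output consists of their lengths and a structure from which each path can be read off.

Lalgudi and Papaefthymiou showed that the problem for one pair of vertices is NP-hard in digraphs with nonnegative lengths \cite{lp}. For undirected graphs with positive lengths, Krasikov and Noble gave an $O(n^3m)$ time algorithm \cite{kn}, which was followed by bounds of $O(n^3)$ \cite{lsc} and $O(n^2)$ \cite{kao}. Wu then proved that linear time suffices when the distances from $s$ and from $t$ are given \cite{wu}. Wu, Guo and Wang extended this theorem to nonnegative lengths \cite{wgw}, a case for which Zhang and Nagamochi independently found a slower polynomial algorithm \cite{zn}. More recent work concerns digraphs with positive lengths, where Chen, Wein and Zhang obtained the first polynomial algorithm \cite{cwz} and Li a faster one \cite{li}.

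Wu asked whether all destinations can be handled within the time needed for one \cite{wu}, and the problem is raised again in \cite{wgw}. To our knowledge, the best method so far is to run the algorithm of \cite{wgw} once per destination. This takes $n$ single source shortest paths (SSSP) computations and $O(nm)$ further time.

The algorithms of \cite{wu,wgw} work in the union of all shortest $st$-paths and use dominators with respect to both $s$ and $t$. These objects change with $t$. We keep Wu's idea of using dominators, but we use only those with respect to $s$. We show that an optimal path is determined by a subpath of a special form, which we call an \emph{arch}, together with a vertex dominating exactly one end of the arch. Neither the arches nor their costs depend on $t$. The destination enters only through a reachability condition. Our results are the following.

\begin{itemize}
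\item Given the distances from $s$, the next-to-shortest lengths from $s$ to all vertices can be computed deterministically in $O(m+n)$ time (Theorem~\ref{thm:len}). Edges of length zero are allowed.
\item Within the same time we build a structure that reports a next-to-shortest path to any given vertex in time proportional to its number of edges (Theorem~\ref{thm:path}).
\item Hence the whole problem costs one SSSP computation plus linear time, and the all pairs problem costs one all pairs distance computation plus $O(nm)$ time (Corollary~\ref{cor:main}).
\end{itemize}

One of our subroutines is the sensitivity analysis of minimum spanning trees. Its deterministic linear bound comes from Pettie's reduction \cite{pettie} and the recent minimum spanning tree algorithm of Khanna, Putterman and Song \cite{kps}. With older subroutines in its place, our algorithm takes linear expected time, or $O(m\log\alpha(m,n))$ time deterministically, where $\alpha$ is the inverse Ackermann function.

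Section 2 contains the notation and the tools. Section 3 computes the lengths and Section 4 the paths. In Section 5 we observe that sensitivity analysis cannot be avoided.

\section{Preliminaries}

We assume that $G$ is simple and connected and that $s$ is fixed. We work on a RAM on which lengths are only added, subtracted and compared. \emph{Disjoint} means vertex-disjoint, and a path may be a single vertex. We write $P[x,y]$ for a subpath, $P^{-1}$ for the reverse of $P$, and $\circ$ for concatenation. A node of a rooted tree counts as its own ancestor and descendant.

The distance from $s$ to $v$ is denoted by $d(v)$ and called the \emph{level} of $v$. The levels are assumed to be given. Each edge $uv$ yields two arcs, $(u,v)$ and $(v,u)$. An arc $(u,v)$ is \emph{positive} if $w(u,v)>0$, and \emph{tight} if $d(u)+w(u,v)=d(v)$. An edge is \emph{slack} if neither of its arcs is tight. The \emph{excess} of an $st$-path $P$ is
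\[
\ex(P)=w(P)-d(t)=\sum_{(u,v)\in P}\bigl(d(u)+w(u,v)-d(v)\bigr).
\]
Every term of the sum is nonnegative, so $P$ is shortest iff all its arcs are tight. Let $\delta(t)$ be the least positive excess of an $st$-path. The next-to-shortest length is $d(t)+\delta(t)$. Here and below, the minimum of the empty set is $\infty$.

A vertex $a$ \emph{dominates} $v$ if every shortest $sv$-path contains $a$. Let $T_a$ be the set of vertices dominated by $a$; it includes $a$. For $v\ne s$, the \emph{immediate dominator} $I(v)$ is the last dominator of $v$ before $v$ on a shortest $sv$-path. Let $D$ be the digraph of all tight arcs $(u,v)$ such that $v$ does not dominate $u$. It contains every positive tight arc. A \emph{$D$-path} is a directed path in $D$, and reachability always refers to $D$. A $D$-path from $x$ to $y$ has length $d(y)-d(x)$. A path starting at $s$ is shortest iff it is a $D$-path.

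\begin{lemma}\label{dom}
\emph{(a)} Every tight arc entering $T_a$ ends at $a$. Hence a shortest path from $s$ that avoids $a$ avoids $T_a$, and a shortest $sv$-path with $v\in T_a$ meets $T_a$ exactly in its part from $a$ to $v$.

\emph{(b)} If $w(u,v)=0$, then $u=I(v)$, or $v=I(u)$, or $I(u)=I(v)$.
\end{lemma}
\begin{proof}
Let $(u,v)$ be tight with $u\notin T_a$ and $v\neq a$. A shortest $su$-path avoiding $a$, followed by $(u,v)$, contains a shortest $sv$-path avoiding $a$. So $v\notin T_a$, which proves (a).

In (b) both arcs are tight. By (a), every dominator of $v$ other than $v$ dominates $u$, and vice versa. If $u$ dominates $v$, then $u$ and $I(v)$ dominate each other and are equal. The case that $v$ dominates $u$ is symmetric. Otherwise $u$ and $v$ have the same dominators apart from themselves.
\end{proof}

A \emph{cluster} is a connected component of the graph on $V$ whose edges are the zero-length edges $uv$ with $I(u)=I(v)$. Let $K(v)$ be the cluster of $v$; in particular $K(s)=\{s\}$. The vertices of a cluster $K\neq\{s\}$ share an immediate dominator $I(K)$. Every cluster has a common level $d(K)$, and both arcs of each of its edges belong to $D$. A cluster is \emph{raised} if some positive arc of $D$ enters it. Clusters are a one-sided version of the zero-components of \cite{wgw}, and part (c) below has a counterpart there.

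\begin{lemma}\label{clu}
\emph{(a)} An arc of $D$ that does not come from an edge of a cluster is positive or has the form $(I(v),v)$. Contracting the clusters makes $D$ acyclic.

\emph{(b)} All arcs of $D$ entering a raised cluster are positive.

\emph{(c)} Let $y_1,y_2,y_3$ be vertices of a cluster $K$ with $y_1\neq y_2$. For $(i,j)=(1,2)$ or $(2,1)$, there are a $D$-path from $s$ to $y_i$ and a path in $K$ from $y_j$ to $y_3$ that are disjoint.
\end{lemma}
\begin{proof}
The first claim of (a) is Lemma~\ref{dom}(b). Thus an arc between clusters either increases the level, or keeps the level and increases the number of dominators. This gives the second claim.

If a positive arc $(v,x)$ of $D$ enters $X$, then $I(X)$ dominates $v$ by Lemma~\ref{dom}(a), so $d(I(X))\le d(v)<d(X)$. Now (b) follows from (a).

For (c), add to $K$ a vertex $\rho$ adjacent to the heads of the arcs of $D$ entering $K$. The cluster is connected and none of its vertices dominates another, so the new graph is 2-connected. By Menger's theorem it has two disjoint paths from $\{\rho,y_3\}$ to $\{y_1,y_2\}$. Replace the edge at $\rho$ by a corresponding arc entering $K$, preceded by a shortest path from $s$.
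\end{proof}

We insert the clusters into the dominator tree as follows. The nodes of the tree $T$ are the vertices and the clusters of $G$. The root is the cluster $\{s\}$, the parent of a vertex $v$ is $K(v)$, and the parent of any other cluster $K$ is $I(K)$. For a node $q$, let $T_q$ be the set of vertices in its subtree. This agrees with the earlier meaning of $T_a$. For a cluster $Y$, the set $T_Y$ is a union of clusters, and every vertex of $Y$ has a $D$-path inside $T_Y$ to every vertex of $T_Y$.

We shall use the following known results.
\begin{itemize}
\item The immediate dominators can be found in linear time \cite{ahlt}. So can two \emph{divergent} spanning trees of $D$ rooted at $s$, that is, trees whose two paths to any vertex $v$ share only the dominators of $v$ \cite{gt}.
\item After linear preprocessing of a rooted tree, lowest common ancestors and ancestors of given depth can be found in constant time \cite{lca,la}.
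\item \emph{Path minima.} Given a tree with $N$ weighted nodes and $M$ paths specified by their ends, a lightest node of each path can be found in $O(N+M)$ total time \cite{drt,hag}.
\item \emph{Tree cover.} We are given a tree with $N$ nodes and $M$ paths, each specified by its ends and carrying a key from a totally ordered set. The task is to find, for every tree edge, a path of minimum key containing it, if there is one. This is the sensitivity problem for the edges of a minimum spanning tree, and it can be solved deterministically in $O(N+M)$ time. Indeed, Pettie reduces it to the minimum spanning tree problem with no asymptotic loss \cite[Sect.~2.2]{pettie}, and that problem has a deterministic comparison-based linear time algorithm \cite{kps} (see also \cite[Theorem~6.5]{cuts}). Without \cite{kps}, the known bounds are linear expected time \cite{drt} and $O(N+M\log\alpha(M,N))$ time \cite{pettie}.
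\end{itemize}

\section{Optimal lengths}

\subsection{The objective function and the constraints}

An \emph{arch} is a path $A$ of one of two kinds:
\begin{itemize}
\item a slack edge $uv$; or
\item a path $u,x,\ldots,x',v$, where $x,\ldots,x'$ is a path in a raised cluster $X$ (possibly $x=x'$), and $(u,x)$ and $(v,x')$ are arcs of $D$ entering $X$. We call $X$ the \emph{top} of $A$.
\end{itemize}
Put $k(A)=d(u)+w(A)+d(v)$. For the second kind this equals $2d(X)$. The internal vertices of an arch have higher level than both its ends. In either direction an arch has an arc that is not tight, so no shortest path from $s$ contains an arch.

A pair $(A,a)$ is \emph{valid for $t$} if the vertex $a$ dominates exactly one end of the arch $A$, and some $D$-path from $a$ to $t$ avoids the internal vertices of $A$. Its \emph{cost} is $k(A)-2d(a)$.

\begin{lemma}\label{suff}
Let $A$ be an arch from $u\notin T_a$ to $v\in T_a$. Let $Q$ be a shortest $su$-path avoiding $a$, let $R$ be the part from $a$ to $v$ of a shortest $sv$-path, and let $S$ be a $D$-path from $a$ to $t$ avoiding the internal vertices of $A$. If $z$ is the last vertex of $S$ on $Q\cup R$, then
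\[
\delta(t)\le k(A)-2d(z)\le k(A)-2d(a).
\]
\end{lemma}
\begin{proof}
We construct an $st$-path that contains $A$ and has excess $k(A)-2d(z)$. By Lemma~\ref{dom}, $Q$ avoids $T_a$ and $R$ lies in $T_a$. Because of their level, the internal vertices of $A$ lie neither on $Q\cup R$ nor on any $D$-path ending in $K(a)$.

\emph{Case 1: $z\in R$.} Take $Q\circ A\circ R[z,v]^{-1}\circ S[z,t]$.

\emph{Case 2: $z\in Q$ and $z\notin K(a)$.} Let $L$ be a shortest $sa$-path. It meets $R$ only in $a$. Since $z$ is reachable from $a$, Lemma~\ref{clu}(a) shows that $L$ is disjoint from $Q[z,u]$ and from $S[z,t]$. Take $L\circ R\circ A^{-1}\circ Q[z,u]^{-1}\circ S[z,t]$.

\emph{Case 3: $z\in Q\cap K(a)$.} Let $y_1$ and $y_3$ be the last vertices of $Q$ and $S$ in $K(a)$, and let $y_2=a$. Then $y_1\neq y_2$. The path $M=Q[y_1,u]\circ A\circ R^{-1}$ joins $y_1$ to $y_2$. Its internal vertices, and the vertices of $S$ after $y_3$, are reachable from $K(a)$ and lie outside it. No vertex of $S$ after $y_3$ is on $M$, by the choice of $z$. Apply Lemma~\ref{clu}(c). Go from $s$ to $y_i$, along $M$ to $y_j$, inside $K(a)$ to $y_3$, and along $S$ to $t$.

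In each case we obtain a path of length $d(u)+w(A)+d(v)-2d(z)+d(t)$.
\end{proof}

A cluster $X$ is an \emph{exit} of a cluster $Y$ if $X$ lies outside $T_Y$ and $D$ has an arc from $T_Y$ to $X$. By Lemma~\ref{clu}(a) such an arc is positive, so exits are raised.

\begin{lemma}\label{exit}
\emph{(a)} If $(v,x)$ is a positive arc of $D$ with $v\in T_a$ and $x\notin T_a$, then there is an arch with top $K(x)$ from a vertex outside $T_a$ to $v$.

\emph{(b)} A cluster $X$ is an exit of $Y$ iff some $a\in Y$ dominates exactly one end of some arch with top $X$.
\end{lemma}
\begin{proof}
For (a), take a shortest $sx$-path avoiding $T_a$. Keep its part from the arc entering $K(x)$ onward, and append the edge $xv$. This also gives the ``only if'' part of (b).

Conversely, let $a\in Y$ dominate exactly one end of an arch with top $X$. Then $d(X)>d(Y)$. If $X\subseteq T_Y$, then $X\subseteq T_y\setminus\{y\}$ for a single $y\in Y$, and both ends of the arch are in $T_y$ by Lemma~\ref{dom}(a). This is impossible, since $T_a$ is equal to or disjoint from $T_y$. So $X$ is an exit of $Y$.
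\end{proof}

\begin{lemma}\label{nec}
If $\delta(t)<\infty$, then some pair valid for $t$ has cost at most $\delta(t)$.
\end{lemma}
\begin{proof}
We prove the following claim by induction on the number of edges of $P$.
\begin{quote}
Let $P$ be a path from $s$ to $a\neq s$ whose last arc is not in $D$. Let $S$ be a $D$-path from $a$ to $t$ that contains no vertex of $P$ of level greater than $d(a)$. Then some pair valid for $t$ has cost at most $\ex(P)$.
\end{quote}
The lemma follows by cutting a next-to-shortest $st$-path after its last arc outside $D$.

Let $(u,v)$ be the first arc of $P$ entering $T_a$. If it were tight, then $v=a$ by Lemma~\ref{dom}(a), and it would be both the last arc of $P$ and an arc of $D$. So it is not tight. Since $w(P[v,a])\ge d(v)-d(a)$, we have
\begin{equation}\label{low}
\ex(P)\ge d(u)+w(u,v)+d(v)-2d(a).
\end{equation}
If $uv$ is slack, then $(uv,a)$ is the required pair. Otherwise $(v,u)$ is a positive arc of $D$. The cluster $X=K(u)$ is then raised, $d(X)>d(a)$, and (\ref{low}) reads $\ex(P)\ge 2d(X)-2d(a)$. If $S$ avoids $X$, Lemma~\ref{exit}(a) supplies the required pair.

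Suppose that $S$ meets $X$. Let $P[x,u]$ be the maximal subpath of $P$ that ends at $u$ and is a path of the cluster $X$. Let $u'$ be the vertex before $x$ on $P$; it is not in $T_a$.

If $(u',x)\in D$, then this arc enters $X$, and $P[u',v]$ is an arch with top $X$. By hypothesis $S$ avoids its internal vertices, so $(P[u',v],a)$ is the required pair.

If $(u',x)\notin D$, let $S'$ go inside $X$ from $x$ to the last vertex of $S$ in $X$, and then follow $S$. The vertices of $S'$ of level greater than $d(x)$ are on $S$ and hence not on $P$. The induction hypothesis applies to $P[s,x]$ and $S'$, and $\ex(P[s,x])\le\ex(P)$.
\end{proof}

Lemmas~\ref{suff} and \ref{nec} give the objective function:
\begin{equation}\label{obj}
\delta(t)=\min\{k(A)-2d(a) : (A,a)\text{ is valid for }t\}.
\end{equation}
To evaluate it for all $t$, we distinguish whether the path from $a$ to $t$ meets the top of $A$. It can do so only if there are edges of length zero.

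\subsection{Paths avoiding the top}

For a cluster $Z$ and a vertex $t$, define
\begin{align*}
\gamma(Z)&=\min\{k(A)-2d(Z) : A\text{ is a slack edge, some }a\in Z\text{ dominates exactly one of its ends}\},\\
\psi(t)&=\min\{2d(X)-2d(Y) : t\in T_Y\text{ and }X\text{ is an exit of }Y\},\\
\phi(Z)&=\min\{2d(X)-2d(Y) : X\text{ and }Z\text{ are distinct exits of }Y\}.
\end{align*}

\begin{lemma}\label{avoid}
We have $\delta(t)\le\psi(t)$. If $t$ is reachable from $Z$, then $\delta(t)\le\min\{\gamma(Z),\phi(Z)\}$.
\end{lemma}
\begin{proof}
The bound by $\gamma$ follows from (\ref{obj}), as a slack edge has no internal vertex. By Lemma~\ref{exit}(b) and (\ref{obj}), we have $\delta(t)\le 2d(X)-2d(Y)$ whenever $X$ is an exit of $Y$ and some $D$-path from $Y$ to $t$ avoids $X$. For $\psi$, use a path inside $T_Y$.

For $\phi$, let $X$ and $Z$ be distinct exits of $Y$, and take any $D$-path from $Z$ to $t$. If it avoids $X$, we go from $Y$ inside $T_Y$, then into $Z$, and on to $t$, avoiding $X$ throughout. If it meets $X$, then $d(Z)<d(X)$ because $X$ is raised. We can then go from $Y$ inside $T_Y$, then into $X$, and on to $t$, avoiding $Z$. In this second case $\delta(t)\le 2d(Z)-2d(Y)<2d(X)-2d(Y)$.
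\end{proof}

Let $X$ be a raised cluster. For an arc $f$ of $D$ entering $X$, write $f=(v_f,x_f)$. For two such arcs, let $f\wedge g$ be the lowest common ancestor of $v_f$ and $v_g$ in $T$. List the arcs entering $X$ as $f_1,\ldots,f_\ell$ according to the positions of their tails in a preorder of $T$. One bucket sort produces these lists for all $X$.

\begin{lemma}\label{avoidtime}
All values of $\gamma$, $\psi$ and $\phi$ can be computed in linear time.
\end{lemma}
\begin{proof}
A vertex $a$ dominates exactly one of $u$ and $v$ iff the edge from $a$ to its parent lies on the path of $T$ between $u$ and $v$. So $\gamma$ is obtained from one tree cover instance, with a path of key $k(A)$ for each slack edge $A$.

Next we find, for each cluster $Y$, an exit $X_1(Y)$ of least level, and an exit $X_2(Y)$ of least level among the others, as far as they exist. Identify each non-root node of $T$ with the edge to its parent. The tails of the arcs entering a raised cluster $X$ are descendants of $I(X)$. Thus $X$ is an exit of $Y$ iff $Y$ is an ancestor of one of these tails and a proper descendant of $I(X)$.

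For $i<\ell$, let $\pi_i$ be the path from $v_{f_i}$ up to, but excluding, $f_i\wedge f_{i+1}$. Let $\pi_\ell$ be the path from $v_{f_\ell}$ up to, but excluding, $I(X)$. These paths may be empty. A cluster $Y$ with exit $X$ lies on exactly one of them, namely the one for the last $i$ with $v_{f_i}\in T_Y$. No other cluster lies on any of them. Give these paths the key $d(X)$. One tree cover instance, with the paths of all $X$, yields $X_1$.

Now, going up the tree, delete each cluster $Y$ from the one path that was selected for it. The paths fall into at most $m+n$ \emph{pieces}. A cluster $Y$ lies on a piece belonging to $X$ iff $X$ is an exit of $Y$ other than $X_1(Y)$. A tree cover instance on the pieces therefore yields $X_2$.

Give each cluster $Y$ that has an exit the weight $2d(X_1(Y))-2d(Y)$, and all other nodes the weight $\infty$. Then $\psi(t)$ is the least weight of an ancestor of $t$. Moreover, $\phi(Z)$ is the minimum of the weights on the pieces belonging to $Z$ and of the values $2d(X_2(Y))-2d(Y)$ with $X_1(Y)=Z$. One path minima instance finishes the computation.
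\end{proof}

\subsection{Paths meeting the top}

For nodes $q$ and $r$ of $T$, write $q\lhd r$ if $q$ is a proper ancestor of $r$, or if $q=r$ and this node is a cluster. Let $X$ be a raised cluster and let $e\in X$. A \emph{turn at $e$} is a triple $(f,g,h)$ of arcs of $D$ entering $X$ such that
\begin{itemize}
\item[(T1)] $f\wedge g=f\wedge h\lhd g\wedge h$, and
\item[(T2)] $X$ contains two disjoint paths, one from $x_f$ and one from $e$, that end at $x_g$ and $x_h$ in some order.
\end{itemize}
The definition is symmetric in $g$ and $h$. The cost of the turn is $2d(X)-2d(g\wedge h)$. Let $\beta(e)$ be the least cost of a turn at $e$. In particular, $\beta(e)=\infty$ if $K(e)$ is not raised or has only one vertex.

\begin{lemma}\label{turn}
If some $D$-path from $e$ to $t$ meets $K(e)$ only in $e$, then $\delta(t)\le\beta(e)$.
\end{lemma}
\begin{proof}
Let $(f,g,h)$ be a turn at $e$, named so that the paths in (T2) join $x_f$ to $x_g$ and $e$ to $x_h$. Put $r=g\wedge h$. If $r$ is a vertex, let $a=r$; otherwise let $a$ be the child of $r$ that is an ancestor of $v_g$. Then $d(a)=d(r)$, $v_g\in T_a$ and $v_h\in T_{K(a)}$. By (T1), $f\wedge g$ is a proper ancestor of $a$, so $v_f\notin T_a$.

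The arcs $f$ and $g$ and the path from $x_f$ to $x_g$ form an arch $A$. Take a $D$-path from $a$ to $v_h$; it stays below the level of $X$. Continue along $h$, the path from $x_h$ to $e$, and the given path to $t$. This avoids the internal vertices of $A$. So $(A,a)$ is valid for $t$, and its cost is that of the turn.
\end{proof}

We compute $\beta$ on the \emph{block tree} $\mathcal B$ of $X$, where $|X|\geq 2$. Its nodes are the vertices and the blocks of $X$, a block being a maximal 2-connected subgraph or a bridge. Each block is adjacent to its vertices. We use two standard facts. First, a path of $X$ contains all the vertex nodes on the path of $\mathcal B$ between its ends. Second, every edge of $\mathcal B$ splits the vertices of $X$ into two \emph{sides}, each of which induces a connected subgraph of $X$.

Consider an edge of $\mathcal B$, directed from $p'$ to $p$. Call $p'$ the parent of $p$, and call the other neighbors of $p$ its children. The following notions depend only on this directed edge, although we suppress $p'$ in the notation.
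\begin{itemize}
\item $F(p)$ is the set of arcs of $D$ entering $X$ whose heads are on the side of $p$. If it is nonempty, $q(p)$ is the lowest common ancestor in $T$ of their tails.
\item $p$ is \emph{wide} if it is a block and $F(c)\neq\emptyset$ for at least three of its children $c$.
\item Two arcs $g,h$ of $D$ entering $X$ form a \emph{$p$-pair} if $g\in F(p)$ and $h\notin F(p)$. If $p$ is wide, they also form a $p$-pair when $g\in F(c)$ and $h\in F(c')$ for distinct children $c,c'$.
\item If a $p$-pair exists, $r(p)$ is a node $g\wedge h$ of maximum rank over all $p$-pairs. The \emph{rank} of a node of $T$ is the pair (level, depth), ordered lexicographically. It increases strictly down $T$.
\end{itemize}
If $r(p)$ exists and $q(p)\lhd r(p)$, we say that the directed edge \emph{offers} the value $2d(X)-2d(r(p))$.

\begin{lemma}\label{offer}
$\beta(e)$ is the least value offered by an edge of $\mathcal B$ directed away from $e$.
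\end{lemma}
\begin{proof}
Root $\mathcal B$ at $e$. Let $(f,g,h)$ be a turn at $e$, with disjoint paths from $x_f$ to $x_g$ and from $e$ to $x_h$. The corresponding two paths of $\mathcal B$ share no vertex node. Let $p$ be the lowest common ancestor of $x_f$ and $x_g$ in $\mathcal B$. Then $p\neq e$ and $f,g\in F(p)$. If also $h\in F(p)$, then both paths of $\mathcal B$ contain $p$. In that case $p$ is a block, and $x_f,x_g,x_h$ lie under three distinct children. So in any case $g,h$ form a $p$-pair.

The node $q(p)$ is an ancestor of $f\wedge g$, and hence $q(p)\lhd g\wedge h$. The nodes $q(p)$ and $r(p)$ are ancestors of a common tail, and the rank of $r(p)$ is at least that of $g\wedge h$. Therefore either $r(p)$ is a proper descendant of $q(p)$, or $r(p)=q(p)=g\wedge h$ and this node is a cluster. Thus the edge into $p$ offers a value that is at most the cost of the turn.

Conversely, suppose that the edge into $p$ makes an offer. Write $q=q(p)$ and $r=r(p)=g\wedge h$ for a $p$-pair $g,h$. It suffices to find $f\in F(p)$ such that $(f,g,h)$ is a turn at $e$. We first arrange $f\wedge g=f\wedge h=q$, which gives (T1). Since $g\in F(p)$, some $f\in F(p)$ has $f\wedge g=q$.
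\begin{itemize}
\item If $q\neq r$, this $f$ also has $f\wedge h=q$.
\item If $q=r$ and $h\notin F(p)$, take the same $f$. Then $f,h$ form a $p$-pair and $f\wedge h$ is a descendant of $q$. The maximality of the rank of $r$ gives $f\wedge h=q$.
\item If $q=r$ and $h\in F(p)$, then $p$ is wide. Take instead an arc $f$ whose head is under a child different from those of $x_g$ and $x_h$. It forms a $p$-pair with each of $g$ and $h$, and maximality gives both equalities.
\end{itemize}

It remains to check (T2). If $h\notin F(p)$, join $x_f$ to $x_g$ within the side of $p$, and $e$ to $x_h$ within the other side. Otherwise $p$ is a block. Let $c_f,c_g,c_h$ be its children above $x_f,x_g,x_h$, so that $c_g\neq c_h$. If $c_f\in\{c_g,c_h\}$, use the two sides of the edge from $p$ to $c_f$ in the same way. If not, the 2-connected block $p$ has two disjoint paths from $\{c_f,p'\}$ to $\{c_g,c_h\}$. Extend them to $x_f,e,x_g,x_h$ within the four disjoint sides attached to $p$ at these four vertices.
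\end{proof}

\begin{lemma}\label{turntime}
All values of $\beta$ can be computed in linear time.
\end{lemma}
\begin{proof}
Fix $X$. For each edge of $\mathcal B$, we first find a pair $g,h$ with heads on opposite sides for which $g\wedge h$ has maximum rank, if such a pair exists. If the edge separates the heads of $f_i$ and $f_j$, where $i<j$, then it separates those of $f_b$ and $f_{b+1}$ for some $i\le b<j$. By the choice of the order, $f_b\wedge f_{b+1}$ is a descendant of $f_i\wedge f_j$. So only the $\ell-1$ consecutive pairs matter. This is a tree cover instance on $\mathcal B$, whose keys are the ranks in reverse order.

If $p$ is not wide, the result for the edge into $p$ gives $r(p)$. If $p$ is wide, the $p$-pairs are, up to order, exactly the pairs separated by some edge incident with $p$. Then $r(p)$ is given by the best result over these edges, which we compute once per block.

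The node $q(p)$ equals $f_i\wedge f_j$, where $i$ and $j$ are the least and the greatest index in $F(p)$. These indices are found for all directed edges by one pass up and one pass down $\mathcal B$, keeping the two best values at each node. They also show which sets $F(p)$ are empty, and hence which nodes are wide. All offers are now known. Two more passes of the same kind give, for every $e$, the least offer of an edge directed away from $e$. The total size of the clusters and of their lists of entering arcs is $O(m+n)$.
\end{proof}

\subsection{An efficient algorithm}

The bounds $\gamma$ and $\phi$ hold for all vertices reachable from their cluster. The bound $\beta(e)$ holds for $e$ and for all vertices reachable through an arc that leaves $K(e)$ at $e$. The algorithm collects these bounds in a label $\lambda(K)$, which it passes along the arcs of $D$. The bound $\psi(t)$ is not passed on.

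\begin{tabbing}
\hspace*{2em}\=\hspace*{1.5em}\=\hspace*{1.5em}\=\kill
\textbf{Algorithm} All\_N2SP\\
\textbf{Input:} $G$, $s$ and the levels $d(v)$.\\
\textbf{Output:} The next-to-shortest length from $s$ to every vertex.\\
\textbf{1:}\>construct $D$, the clusters and the tree $T$;\\
\textbf{2:}\>compute $\gamma$, $\psi$ and $\phi$ by Lemma~\ref{avoidtime};\\
\textbf{3:}\>compute $\beta$ by Lemma~\ref{turntime};\\
\textbf{4:}\>for each cluster $K$ in topological order do\\
\textbf{5:}\>\>$\lambda(K)\leftarrow\min\{\gamma(K),\phi(K)\}$;\\
\textbf{6:}\>\>for each arc $(e,x)$ of $D$ entering $K$ do\\
\textbf{7:}\>\>\>$\lambda(K)\leftarrow\min\{\lambda(K),\lambda(K(e)),\beta(e)\}$;\\
\textbf{8:}\>for each vertex $t$, output $d(t)+\min\{\lambda(K(t)),\psi(t),\beta(t)\}$.
\end{tabbing}

\subsection{Correctness and time complexity}

Let $\mu(t)$ denote the minimum at Step 8. We show that $\mu(t)=\delta(t)$.

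\paragraph{Feasibility.}
The label $\lambda(K(t))$ is the minimum of the values $\gamma(Z)$ and $\phi(Z)$ over the clusters $Z$ from which $t$ is reachable, and of the values $\beta(e)$ over the arcs $(e,x)$ of $D$ between distinct clusters such that $t$ is reachable from $x$. Lemmas~\ref{avoid} and \ref{turn} therefore give $\delta(t)\le\mu(t)$.

\paragraph{Optimality.}
Suppose that $\delta(t)<\infty$. By (\ref{obj}), some pair $(A,a)$ valid for $t$ has cost $\delta(t)$. Let $S$ be a $D$-path witnessing its validity, and put $Y=K(a)$. If $A$ is a slack edge, then $\mu(t)\le\gamma(Y)\le\delta(t)$. Otherwise the top $X$ of $A$ is an exit of $Y$ by Lemma~\ref{exit}(b), and $\delta(t)=2d(X)-2d(Y)$. There are three cases.
\begin{itemize}
\item $S$ stays in $T_Y$. Then $\mu(t)\le\psi(t)\le\delta(t)$.
\item $S$ first leaves $T_Y$ into an exit $Z\neq X$. Then $\mu(t)\le\phi(Z)\le\delta(t)$.
\item $S$ first leaves $T_Y$ by an arc $h$ entering $X$. Let $e$ be the last vertex of $S$ in $X$, so that $\mu(t)\le\beta(e)$. Let $f$ and $g$ be the arcs of $D$ at the ends of $A$, with $v_f\notin T_a$ and $v_g\in T_a$. The parts of $A$ and $S$ in $X$ show that both $(f,g,h)$ and $(g,f,h)$ satisfy (T2). The node $f\wedge g$ is an ancestor of $Y$, and $g\wedge h$ is a descendant of $Y$. If these two nodes differ, then $f\wedge h=f\wedge g$ and $(f,g,h)$ is a turn. If they coincide, then both equal $Y$, the node $f\wedge h$ is a descendant of $Y$, and $(g,f,h)$ is a turn. In either case $\beta(e)\le 2d(X)-2d(Y)=\delta(t)$.
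\end{itemize}

\paragraph{Time complexity.}
Step 1 needs one dominator computation on the tight arcs and a graph search. Steps 2 and 3 are linear by Lemmas~\ref{avoidtime} and \ref{turntime}. Steps 4--8 spend constant time per vertex and per arc. We have proved the following.

\begin{theorem}\label{thm:len}
Given an undirected graph with nonnegative edge lengths and the distances from a vertex $s$, the next-to-shortest lengths from $s$ to all vertices can be computed deterministically in $O(m+n)$ time.
\end{theorem}

\section{Optimal paths}

The proofs in Section 3 are constructive. Followed literally, however, they may build long zero-length subpaths and then discard them. To avoid this waste, we need to produce two disjoint paths in time proportional to their size. Output-sensitive reporting of disjoint paths between two vertices was studied in \cite{dtv}. We need a version for two pairs of vertices, and we derive it from the two trees of Itai and Rodeh \cite{ir}.

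\begin{lemma}\label{two}
A connected graph $H$ can be preprocessed in linear time for the following queries. Given two sets $U,U'$ of two vertices each, such that $H$ has two disjoint paths from $U$ to $U'$, report two such paths in time proportional to their number of vertices.
\end{lemma}
\begin{proof}
First let $H$ be 2-connected. Number its vertices $1,\ldots,N$ so that $1$ and $N$ are adjacent, every vertex except $1$ has a smaller neighbor, and every vertex except $N$ has a larger one. This takes linear time \cite{et}. Choosing such neighbors as parents gives a \emph{down tree} with root $1$ and an \emph{up tree} with root $N$.

Let $i<j$. The path between $i$ and $j$ in the down tree uses no number above $j$, and the one in the up tree uses no number below $i$. The \emph{outer path} goes from $i$ to $1$ in the down tree, then to $N$, and then to $j$ in the up tree. It uses no number strictly between $i$ and $j$. So we can report a path between any two vertices that avoids any third one. This settles the case $U\cap U'\neq\emptyset$.

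Otherwise let $U\cup U'=\{i_1<i_2<i_3<i_4\}$. If exactly one of $i_1,i_2$ is in $U$, join $i_1$ to $i_2$ in the down tree and $i_3$ to $i_4$ in the up tree. In the remaining case the two sets are $\{i_1,i_2\}$ and $\{i_3,i_4\}$. Walk from $i_2$ toward the root of the up tree and from $i_3$ toward the root of the down tree, in alternate steps. Each walk stops before leaving the interval $[i_2,i_3]$.
\begin{itemize}
\item If one walk steps on a vertex already visited by the other, halt both. We obtain a path from $i_2$ to $i_3$ inside the interval, which contains a constant fraction of the visited vertices. Report it together with the outer path from $i_1$ to $i_4$.
\item If this never happens, then the up tree path from $i_2$ to $i_4$ and the down tree path from $i_3$ to $i_1$ are disjoint. They contain all the visited vertices. Report them.
\end{itemize}

For general $H$, preprocess every block and the block tree. For one of the two matchings between $U$ and $U'$, the corresponding paths $\Pi_1,\Pi_2$ of the block tree share no vertex node. A constant number of ancestor queries finds this matching and the relative position of the two paths.

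If $\Pi_1$ and $\Pi_2$ meet, they share a single block and pass through it at four distinct vertices. Apply the 2-connected case in that block, and cross the other blocks on $\Pi_1,\Pi_2$ by any paths. If they do not meet, take a vertex node $c$ on the tree path connecting them, and say $c\notin\Pi_2$. Then $c$ is the only vertex that can belong both to a node of $\Pi_1$ and to a node of $\Pi_2$. Cross the blocks of $\Pi_1$ by any paths, and those of $\Pi_2$ by paths avoiding $c$. Every block crossed contributes an edge to the output, so the time bound holds.
\end{proof}

We apply this preprocessing to every cluster and to some further graphs. For a connected component $H$ of the graph on $V$ formed by all zero-length edges, let $H^+$ be $H$ with a new vertex $\rho$. If $s\in H$, then $\rho$ is adjacent to $s$. Otherwise $\rho$ is adjacent to the heads of the arcs of $D$ entering $H$, all of which are positive. We preprocess every $H^+$. We also store the two divergent trees, and a spanning tree of every cluster and of every $H$.

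\begin{theorem}\label{thm:path}
In the setting of Theorem~\ref{thm:len}, one can build in $O(m+n)$ time a structure that, given any $t$ with $\delta(t)<\infty$, reports a next-to-shortest $st$-path in time proportional to its number of edges.
\end{theorem}
\begin{proof}
With each finite value we store a witness of constant size.
\begin{itemize}
\item For $\gamma$, it is the slack edge and the vertex $a$.
\item For $\psi$, it is $Y$ and an arc from $T_Y$ to $X$. For $\phi(Z)$, we add an arc from $T_Y$ to $Z$. These are the arcs $f_i$ defining the relevant paths $\pi_i$ in Lemma~\ref{avoidtime}.
\item For $\beta(e)$, it is $e$ and the turn. The arc $f$ in Lemma~\ref{offer} is found in constant time. It is the first or last arc of $F(p)$, or it comes from a third child, and for the latter we keep at each block up to four neighbors $c$ with $F(c)\neq\emptyset$.
\end{itemize}
With $\lambda(K)$ we store its witness and the arc, if any, through which it was received at Step 7.

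Given $t$, the proof of Lemma~\ref{avoid} or Lemma~\ref{turn} converts the witness of $\mu(t)$ into a valid pair $(A,a)$ of cost $\delta(t)$ and a path $S$. The second case for $\phi$ in Lemma~\ref{avoid} cannot occur, because it would give $\delta(t)<\mu(t)$. The vertex $a$ is found by an ancestor query. The arch $A$ is a stored edge, or it is read backward in a divergent tree as in Lemma~\ref{exit}(a), or it is obtained from Lemma~\ref{two} together with the part of $S$ in its top. Let $u,v,Q,R,z$ be as in Lemma~\ref{suff}, with $Q$ and $R$ taken from the divergent trees. An ancestor query tells us which tree avoids $a$ on its way to a given vertex outside $T_a$. Since the cost of $(A,a)$ equals $\delta(t)$, Lemma~\ref{suff} forces $d(z)=d(a)$.

Read each of $Q$, $R$ and $S$ backward, and stop at the first vertex of level at most $d(a)$. Call these vertices $y_u$, $y_v$ and $y_t$. For $S$ we follow the stored arcs. We cross clusters by their spanning trees, except where Lemma~\ref{two} has already supplied the path, and we follow a divergent tree for the initial part of $S$ inside $T_{K(a)}$. A cluster is crossed only if its level exceeds $d(a)$. The time spent so far is thus proportional to the size of
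\[
M=Q[y_u,u]\circ A\circ R[y_v,v]^{-1}\qquad\text{and}\qquad S[y_t,t].
\]
The internal vertices of $M$ and the vertices of $S$ after $y_t$ have level greater than $d(a)$. These two sets are disjoint, because $d(z)=d(a)$ and $S$ avoids the internal vertices of $A$.

We complete the path using only vertices of level at most $d(a)$. Let $H$ be the component of zero-length edges containing $a$. It contains $y_v$ and $y_t$.

If $y_u\notin H$, every shortest path from $s$ to $y_u$ avoids $H$. Report such a path, followed by $M$, a path in $H$ from $y_v$ to $y_t$, and $S[y_t,t]$.

Suppose that $y_u\in H$. In all three cases of Lemma~\ref{suff}, the path constructed there is a shortest path from $s$ to one end of $M$, followed by $M$, by a path in $H$ from the other end of $M$ to $y_t$, and by $S[y_t,t]$. Hence $H^+$ has two disjoint paths from $\{\rho,y_t\}$ to $\{y_u,y_v\}$. Obtain two such paths from Lemma~\ref{two}. If $s\in H$, delete $\rho$. Otherwise replace the edge at $\rho$ by a corresponding arc entering $H$, preceded by a shortest path from $s$. Report the union of the two paths with $M$ and $S[y_t,t]$.

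In both cases the result is an $st$-path of length $d(t)+k(A)-2d(a)=d(t)+\delta(t)$, and the time is proportional to its number of edges.
\end{proof}

\begin{corollary}\label{cor:main}
On any class of undirected graphs with nonnegative lengths for which SSSP takes $\tau(m,n)$ time, the single source all destinations next-to-shortest path problem takes $\tau(m,n)+O(m+n)$ time. Given the distances between all pairs of vertices, the all pairs problem takes $O(nm)$ time.
\end{corollary}

For arbitrary nonnegative real lengths the single source bound is $O(m+n\log n)$ by \cite{ft}, and any faster SSSP algorithm improves it. For instance, \cite{gh} gives $O(m+n\log\log\log n)$ expected time. The bound is linear for unweighted graphs, for planar graphs \cite{hkrs}, and for integer lengths on the word RAM \cite{thorup}.

\section{Concluding remarks}

Given the distances from $s$, both the preprocessing time and the reporting time are optimal up to a constant factor. The algorithms for one destination in \cite{wu,wgw} do not use the tree cover problem, but every algorithm for all destinations must in effect solve it, even with positive lengths and known distances.

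To see this, take a tree on $N$ nodes with root $s$, and paths with real keys in $(-B,B)$. Paths with at most one edge, and repeated paths, can be dealt with beforehand. Give every tree edge the length $B$, and let $d$ be the distance from $s$ in the tree. For a path with ends $u,v$ and key $\kappa$, add an edge $uv$ of length $2NB+\kappa-d(u)-d(v)$. This length exceeds $|d(u)-d(v)|$, so the distances from $s$ do not change and the new edges are slack. By (\ref{obj}), the number $\delta(t)+2d(t)-2NB$ is the least key of a path containing the edge above $t$ if such a path exists, and it exceeds $B$ otherwise.

Our arguments traverse edges against the direction of $D$, so they do not apply to digraphs. It would be interesting to know whether, in digraphs with positive lengths, all destinations can also be handled as quickly as one.

\begin{thebibliography}{99}
\small

\bibitem{ahlt} S. Alstrup, D. Harel, P. W. Lauridsen, M. Thorup, Dominators in linear time, SIAM J. Comput. 28 (1999).

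\bibitem{lca} M. A. Bender, M. Farach-Colton, The LCA problem revisited, Proc. LATIN 2000.

\bibitem{la} M. A. Bender, M. Farach-Colton, The level ancestor problem simplified, Theoret. Comput. Sci. 321 (2004).

\bibitem{cwz} K. Chen, N. Wein, Y. Zhang, A polynomial-time algorithm for the next-to-shortest path problem on positively weighted directed graphs, arXiv:2511.04345.

\bibitem{dtv} G. Di Battista, R. Tamassia, L. Vismara, Output-sensitive reporting of disjoint paths, Algorithmica 23 (1999).

\bibitem{drt} B. Dixon, M. Rauch, R. E. Tarjan, Verification and sensitivity analysis of minimum spanning trees in linear time, SIAM J. Comput. 21 (1992).

\bibitem{et} S. Even, R. E. Tarjan, Computing an $st$-numbering, Theoret. Comput. Sci. 2 (1976).

\bibitem{ft} M. L. Fredman, R. E. Tarjan, Fibonacci heaps and their uses in improved network optimization algorithms, J. ACM 34 (1987).

\bibitem{gt} L. Georgiadis, R. E. Tarjan, Dominator tree certification and divergent spanning trees, ACM Trans. Algorithms 12 (2016); arXiv:1210.8303.

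\bibitem{gh} I. Gholami, M. Hajiaghayi, Linear minimum cut and near-linear single-source shortest paths, arXiv:2611.34911.

\bibitem{hag} T. Hagerup, An even simpler linear-time algorithm for verifying minimum spanning trees, Proc. WG 2009.

\bibitem{hkrs} M. R. Henzinger, P. Klein, S. Rao, S. Subramanian, Faster shortest-path algorithms for planar graphs, J. Comput. Syst. Sci. 55 (1997).

\bibitem{ir} A. Itai, M. Rodeh, The multi-tree approach to reliability in distributed networks, Inform. and Comput. 79 (1988).

\bibitem{kao} K.-H. Kao, J.-M. Chang, Y.-L. Wang, J. S.-T. Juan, A quadratic algorithm for finding next-to-shortest paths in graphs, Algorithmica 61 (2011).

\bibitem{kps} Khanna, Putterman, Song, A deterministic linear time algorithm for minimum spanning tree, preprint (2026).

\bibitem{kn} I. Krasikov, S. D. Noble, Finding next-to-shortest paths in a graph, Inform. Process. Lett. 92 (2004).

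\bibitem{lp} K. N. Lalgudi, M. C. Papaefthymiou, Computing strictly-second shortest paths, Inform. Process. Lett. 63 (1997).

\bibitem{li} S. Li, Local representatives and shortest completions for next-to-shortest paths in directed graphs, arXiv:2609.22940.

\bibitem{lsc} S. Li, G. Sun, G. Chen, Improved algorithm for finding next-to-shortest paths, Inform. Process. Lett. 99 (2006).

\bibitem{cuts} Near-minimum cuts and minimum cuts in weighted graphs: structure and deterministic linear-time algorithms, arXiv:2612.41440.

\bibitem{pettie} S. Pettie, Sensitivity analysis of minimum spanning trees in sub-inverse-Ackermann time, J. Graph Algorithms Appl. 19 (2015); arXiv:1407.1910.

\bibitem{thorup} M. Thorup, Undirected single-source shortest paths with positive integer weights in linear time, J. ACM 46 (1999).

\bibitem{wu} B. Y. Wu, A simpler and more efficient algorithm for the next-to-shortest path problem, Algorithmica 65 (2013); arXiv:1105.0608.

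\bibitem{wgw} B. Y. Wu, J.-L. Guo, Y.-L. Wang, A linear time algorithm for the next-to-shortest path problem on undirected graphs with nonnegative edge lengths, arXiv:1203.5235.

\bibitem{zn} C. Zhang, H. Nagamochi, The next-to-shortest path in undirected graphs with nonnegative weights, Proc. CATS 2012.

\end{thebibliography}

\end{document}
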